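\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Simple supercuspidal $L$-parameters of $\SO_N$]
{Simple supercuspidal $L$-parameters of split $\SO_N$ by reduction to $N\le 4$}
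\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adrian, Henniart, Kaplan and Oi determined the $L$-parameter of every simple supercuspidal representation of a split special orthogonal group over a $p$-adic field, $p=2$ included.
We give a short proof of their theorem for all $p$.
The new point is that, up to monomials, the $\gamma$-factors of the depth-zero twists of such a representation do not depend on the rank of the group.
The tame part of the parameter can therefore be read off from $\SO_3$ or $\SO_4$, where a dimension count determines it.
The formal degree conjecture is not used.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the determination of the $L$-parameters of simple supercuspidal representations of the split group $\SO_N$ over a $p$-adic field $F$.

Let $N\ge3$ and $n=\lfloor N/2\rfloor$.
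Arthur \cite{Art13} attaches an $L$-parameter $\phi$ to each irreducible tempered representation $\pi$ of $\SO_N(F)$.
We view $\phi$ as a $2n$-dimensional representation of $W_F\times\SL_2(\C)$.
It is bounded on $W_F$, has trivial determinant, and is symplectic for odd $N$ and orthogonal for even $N$.
The problem is to write down $\phi$ when $\pi$ is one of the simple supercuspidal representations of Gross and Reeder \cite{GR10}.

Here is what has been done.
For general linear groups the corresponding problem is solved in \cite{BH14,AL16,IT23}, so it is enough to name the representations of general linear groups that match the constituents of $\phi$.
For odd $p$, Oi did this with endoscopic character relations \cite{Oi19,Oi24}, and Tam did it again with covering types \cite{Tam26}, following \cite{BHS18}.
Adrian \cite{Adr16} and Adrian--Kaplan \cite{AK21} introduced an approach through the $\gamma$-factors of twists of $\pi$ by tame characters.
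Adrian, Henniart, Kaplan and Oi \cite{AHKO} completed it, and theirs is the only proof we know that includes $p=2$.

We state their result with the notation $\pi_N(\varpi,\zeta,\xi)$ and $\Pi_d(\omega,\varpi,\zeta)$ of Section \ref{sec:SSC} for simple supercuspidal representations of $\SO_N(F)$ and $\GL_d(F)$.
In $\pi_N(\varpi,\zeta,\xi)$, the element $\varpi$ is a uniformizer and $\zeta,\xi$ are signs.
For odd $p$, let $\omega_0$ be the character of $\F_q^\times$ of order $2$ and $\mfg(\omega_0)$ its normalized Gauss sum.

\begin{thm}[{\cite[Theorem 1.1 and Section 6.4]{AHKO}}]\label{thm:main}
Let $\phi$ be the $L$-parameter of $\pi_N(\varpi,\zeta,\xi)$.
For odd $N$ put $\mcE=\emptyset$.
For even $N$ let $\mcE$ be the set of tame characters $\eta$ of $F^\times$ with $\eta^2=\one$ and $\eta(-\varpi)=\zeta$.
Then $\phi$ is trivial on $\SL_2(\C)$ and
\[
\phi=\phi_0\oplus\bigoplus_{\eta\in\mcE}\eta ,
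\]
where $\phi_0$ is irreducible, symplectic for odd $N$ and orthogonal for even $N$.
Moreover $\phi_0$ is the $L$-parameter of $\Pi_d(\omega',\varpi',\zeta')$, with the following data:
\[
\begin{array}{l|cccc}
 & d & \omega' & \varpi' & \zeta'\\ \hline
N=2n+1 & 2n & \one & (-1)^{n+1}\varpi & \zeta\\
N=2n,\ p=2 & 2n-1 & \one & \varpi & \zeta\\
N=2n,\ p\ne2 & 2n-2 & \omega_0 & (-1)^{n}\varpi/4 & \xi\zeta\,\mfg(\omega_0)^{-1}
\end{array}
\]
\end{thm}

In the second case $\mcE$ consists of one unramified character, which is $\det\phi_0$.
In the third it consists of one unramified and one ramified character.
Appendix \ref{app:param} translates the table into the notation of \cite{AHKO}.

We now describe the proof.
Twists by tame characters show that $\phi$ has Swan exponent $1$, and they identify the tame characters occurring in $\phi$.
The real difficulty is to exclude tame irreducible constituents of dimension greater than $1$.
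In \cite{AHKO} this takes three steps.
Triviality on $\SL_2(\C)$ is deduced from results of M{\oe}glin and Xu and from the generic packet conjecture.
The possible adjoint $L$-factors of $\phi$ are then computed.
Finally they are compared with the formal degree of $\pi$ through the formal degree conjecture, proved in \cite{ILM17} for odd $N$ and in \cite{BP25} for even $N$.

We replace these three steps by one observation (Proposition \ref{prop:indep}).
Let $\tau$ be a depth-zero representation of $\GL_r(F)$ with $r$ large.
The Rankin--Selberg integral for $\pi\times\tau$ pairs a Whittaker function of $\pi$ with a section on $\SO_{2r}(F)$ or $\SO_{2r+1}(F)$.
The affine generic characters for the various $N$ of a given parity are all restrictions of a single character of a pro-$p$ Iwahori subgroup of this large group.
On the corresponding eigenspace of sections, the integral is just evaluation at one or two points, and these points do not depend on $N$.
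Hence the poles of $\gamma(s,\pi\times\tau,\psi)$ do not depend on $N$, and neither does the tame part of $\phi$.
For $N=3,4$ there is no room for an unwanted constituent.

The use of twists by characters, and the way $\phi_0$ is identified from them, come from \cite{AL16,Adr16,AK21,AHKO}.
We compute these twists afresh in Section \ref{sec:one}.
For odd $N$ the computation is Adrian's.
For even $N$ it is shorter than in \cite{AK21,AHKO}, because we choose the section to be an eigenvector of the involution that enters the definition of $\pi$.

We quote three kinds of results, all of which \cite{AHKO} also uses.
The first is Arthur's correspondence, which the statement itself presupposes, together with its compatibility with $\gamma$-factors.
The second is the Rankin--Selberg functional equation of Soudry and Kaplan; we need it for large $r$ as well as for $r=1$.
The third consists of two facts about $\GL_d$, recalled in Section \ref{subsec:GL}.

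\medbreak\noindent\textbf{Notation.}\quad
The field $F$ is a finite extension of $\mathbb{Q}_p$, with integers $\mcO$, maximal ideal $\mfp$ and residue field $\F_q$.
We fix a character $\psi$ of $F$ whose restriction to $\mcO$ comes from a nontrivial character of $\F_p$ through the trace $\F_q\to\F_p$.
The measure on $F$ is self-dual for $\psi$, so $\vol(\mcO)=q^{1/2}$.
For a character $\mu$ of $\F_q^\times$, or a tame character of $F^\times$, put $\mfg(\mu)=q^{-1/2}\sum_{x\in\F_q^\times}\mu(x)\psi(x)$.
We write $A(s)\doteq B(s)$ if $A(s)=cq^{js}B(s)$ for some $c\in\C^\times$ and $j\in\mathbb{Z}$.
The pro-$p$ Iwahori subgroup of one of our matrix groups consists of its integral elements that are upper unitriangular modulo $\mfp$.

\section{Simple supercuspidal representations}\label{sec:SSC}

\subsection{The case of $\GL_d$}\label{subsec:GL}
Let $d\ge2$, let $\omega$ be a character of $\F_q^\times$, let $\varpi$ be a uniformizer and let $\zeta\in\C^\times$.
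The representation $\Pi_d(\omega,\varpi,\zeta)$ is compactly induced from the character that equals $\omega$ on the scalars in $\mcO^\times$, equals
$\psi(k_{1,2}+\dots+k_{d-1,d}+\varpi^{-1}k_{d,1})$ on the pro-$p$ Iwahori subgroup, and sends $\left(\begin{smallmatrix}0&I_{d-1}\\ \varpi&0\end{smallmatrix}\right)$ to $\zeta$.
It depends on $\varpi$ only modulo $1+\mfp$.

We need two facts.
First, every irreducible $d$-dimensional representation of $W_F$ of Swan exponent $1$ is the parameter of some $\Pi_d(\omega,\varpi,\zeta)$ \cite{BH14}.
Second, for every tame character $\tau$ of $F^\times$ we have, by \cite[Corollary 3.12]{AL16},
\begin{equation}\label{eq:GL}
\gamma(s,\Pi_d(\omega,\varpi,\zeta)\times\tau,\psi)=\zeta\,\tau((-1)^{d-1}\varpi)\,q^{1/2-s}.
\end{equation}

\subsection{The case of $\SO_N$}\label{subsec:SO}
Let $V$ have the ordered basis $v_1,\dots,v_n,[v_0],v_{-n},\dots,v_{-1}$ and the quadratic form $Q=\sum_{i=1}^nx_ix_{-i}\,[+\,x_0^2]$, the bracketed terms being present for odd $N$.
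Put $(x,y)=Q(x+y)-Q(x)-Q(y)$, and let $L$ be the lattice spanned by the basis.
Let $G=\SO(V)$, with center $Z$, upper unitriangular subgroup $U$ and pro-$p$ Iwahori subgroup $I^+$.

To treat both parities together, put $m=\lceil N/2\rceil\ge2$ and
\[
y_i=v_i\quad(1\le i<m),\qquad
y_m=\begin{cases}v_0/2&\text{if $N$ is odd,}\\ v_n+v_{-n}&\text{if $N$ is even.}\end{cases}
\]
Given a uniformizer $\varpi$, define a generic character of $U$ and an affine generic character of $I^+$ by
\begin{equation}\label{eq:chi}
\psi_U(u)=\psi\Bigl(\sum_{i<m}(uy_{i+1},v_{-i})\Bigr),\qquad
\chi(k)=\psi\Bigl(\sum_{i<m}(ky_{i+1},v_{-i})+\frac{(kv_1,y_2)}{\varpi}\Bigr).
\end{equation}
Let $\sigma$ be the reflection that exchanges $v_1$ and $-\varpi v_{-1}$.
Let $\sigma'$ be $-1$ if $N$ is odd, and the reflection in
\[
v=v_n-v_{-n}
\]
if $N$ is even.
The involution $g_\chi=\sigma\sigma'\in G$ normalizes $I^+$ and $\chi$.
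Extend $\chi$ to $K=ZI^+\langle g_\chi\rangle$ by $\chi(g_\chi)=\zeta\in\{\pm1\}$ and, if $N$ is even and $p$ is odd, by $\chi(-1)=\xi\in\{\pm1\}$.
In the other cases $Z\subset I^+$ and we put $\xi=1$.
Define
\[
\pi_N(\varpi,\zeta,\xi)=\cInd_K^G\chi .
\]
This representation is irreducible and supercuspidal by the argument of \cite[Section 9]{GR10}.
Indeed, an element that intertwines an affine generic character normalizes the Iwahori subgroup $I$; the normalizer is $I\langle g_\chi\rangle$; and the stabilizer of $\chi$ in $I$ is $ZI^+$.
Every simple supercuspidal representation takes this form after conjugation by a diagonal similitude (Appendix \ref{app:param}).
Such a conjugation does not change the $L$-parameter.

\begin{rem}
The group $\SO_4$ is not almost simple and has four simple affine roots.
The character \eqref{eq:chi} is nontrivial on all four, so the argument just given applies.
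The formula in \cite[Section 2.3]{AHKO} displays three terms when $n=2$; the fourth is forced by invariance under $g_\chi$.
For $N=4$, Theorem \ref{thm:main} concerns this family of representations.
\end{rem}

The characters $\psi_U$ and $\chi$ agree on $U\cap K=U\cap I^+$.
So, as in \cite{Adr16,AK21}, Frobenius reciprocity shows that $\pi_N(\varpi,\zeta,\xi)$ is $\psi_U$-generic and that its Whittaker model contains the function $W_\chi$ supported on $UK$ and given by
\[
W_\chi(uk)=\psi_U(u)\chi(k).
\]

\section{Local Langlands correspondence and $\gamma$-factors}\label{sec:LLC}

Let $\pi$ be a generic supercuspidal representation of $G$ with $L$-parameter $\phi$.
Let $\tau$ be an irreducible generic representation of $\GL_r(F)$ with $L$-parameter $\phi_\tau$.
We write $\gamma(s,\pi\times\tau,\psi)$ for Shahidi's factor \cite{Sha90}.
It equals the normalized Rankin--Selberg factor \cite[Theorem 1 and Corollary 1]{Kap15}, and
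\begin{equation}\label{eq:compat}
\gamma(s,\pi\times\tau,\psi)=\gamma(s,\phi\otimes\phi_\tau,\psi).
\end{equation}

Identity \eqref{eq:compat} is a general property of Arthur's correspondence (see \cite{AGIKMS24}, and also \cite[Appendix B]{AHKO}).
We recall why it holds.
By \cite[Proposition 5.1]{Sha90}, $\pi$ is a local component of a globally generic cuspidal representation $\dot\pi$.
By \cite[Theorems 7.1, 7.2 and Proposition 7.2]{CKPSS04}, some isobaric sum $\dot\Pi$ of unitary cuspidal representations has the same Satake parameters as $\dot\pi$ almost everywhere, and its component $\Pi$ at our place has the same twisted $\gamma$-factors as $\pi$.
Global parameters are determined by Satake parameters \cite[Theorem 1.3.2 and Corollary 3.4.3]{Art13}, so the global parameter of $\dot\pi$ is $\dot\Pi$.
By \cite[Theorem 1.5.2]{Art13}, $\phi$ is then the parameter of $\Pi$.

Call a representation $\phi$ of $W_F\times\SL_2(\C)$ tempered if it is bounded on $W_F$.
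Write $\phi=\phi^{\mathrm t}\oplus\phi^{\mathrm w}$, where the tame part $\phi^{\mathrm t}$ is the space of vectors fixed by wild inertia.
Let $S_j$ be the $j$-dimensional irreducible representation of $\SL_2(\C)$.

\begin{lem}\label{lem:poles}
Let $\phi$ be tempered.
\begin{enumerate}
\item For a bounded irreducible representation $\rho$ of $W_F$, the multiplicity of $\rho^\vee\boxtimes S_j$ in $\phi$ is the order of the pole of $\gamma(s,\phi\otimes\rho,\psi)$ at $s=(j+1)/2$.
\item If inertia fixes no nonzero vector of $\phi$, then $\gamma(s,\phi,\psi)$ is a constant multiple of $q^{-\Swan(\phi)s}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\gamma(s,\phi\otimes\rho,\psi)\doteq L(1-s,\phi^\vee\otimes\rho^\vee)/L(s,\phi\otimes\rho)$, and the denominator has no zero or pole for $\operatorname{Re}s>0$.
A constituent $\rho'\boxtimes S_j$ of $\phi$ contributes $L(\frac{j+1}2-s,\rho'^\vee\otimes\rho^\vee)$ to the numerator.
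This factor has a real pole exactly when $\rho'\cong\rho^\vee$, and the pole is then simple and at $s=(j+1)/2$.
This proves (1).
In (2) the $L$-factors are $1$.
Since $\psi$ has conductor $\mfp$, the exponent of $q^{-s}$ in the $\varepsilon$-factor is the Artin exponent minus $\dim\phi$, which is $\Swan(\phi)$.
\end{proof}

\section{Twists by tame characters}\label{sec:one}

From now on $\pi=\pi_N(\varpi,\zeta,\xi)$.
In this section $\tau$ is a tame character of $F^\times$.

\subsection{The functional equation}
Let $t(a)\in G$ multiply $v_{\pm1}$ by $a^{\pm1}$ and fix the other basis vectors.
In the Levi subgroup $\GL(\langle v_1,\dots,v_{m-1}\rangle)$ of $G$, let $X_1$ be the group of elements $x$ that send $v_1$ to $v_1+\sum_{1<j<m}x_jv_j$ and fix $v_2,\dots,v_{m-1}$.
For a Whittaker function $W$ of $\pi$ put $W^\flat(g)=\int_{X_1}W(xg)\,dx$.
The two functional equations below are the case $r=1$ of \cite{Kap15}; see Appendix \ref{app:norm} for the conventions.
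As usual, the integrals are defined by meromorphic continuation.

Suppose that $N$ is odd.
Let $w$ exchange $v_1$ and $v_{-1}$ and act by $-1$ on their orthogonal complement.
Then
\begin{multline}\label{eq:FEodd}
\gamma(s,\pi\times\tau,\psi)\int_{F^\times}W^\flat(t(a))\tau(a)|a|^{s-1/2}\,d^\times a\\
=\tau(-1)^n\int_{F^\times}W^\flat(t(a)w)\tau(a)^{-1}|a|^{1/2-s}\,d^\times a .
\end{multline}

Suppose that $N$ is even.
Let $H_1=\SO(\langle v_1,v,v_{-1}\rangle)\subset G$.
Its upper triangular subgroup $B_1$ has unipotent radical $U_1=\{u(x)\}$, where
\[
u(x)v_1=v_1,\qquad u(x)v=v+2xv_1,\qquad u(x)v_{-1}=v_{-1}+xv+x^2v_1 .
\]
Let $w\in H_1$ exchange $v_1$ and $v_{-1}$ and send $v$ to $-v$, and put $\bar u(x)=wu(x)w$.
Applying the inverses of both sides to $v_1$, we see that
\begin{equation}\label{eq:Bruhat}
wu(x)\in U_1\,t(x^{-2})\,\bar u(-x^{-1})\qquad(x\ne0).
\end{equation}
For a smooth function $f$ on $U_1\backslash H_1$ with $f(t(a)h)=\tau(a)|a|^sf(h)$, put
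\[
Mf(h)=\int_Ff(wu(x)h)\,dx,\qquad \Psi(W,f)=\int_{U_1\backslash H_1}W^\flat(h)f(h)\,dh .
\]
The function $Mf$ is of the same kind, with $(\tau^{-1},1-s)$ in place of $(\tau,s)$.
Then
\begin{equation}\label{eq:FEeven}
\gamma(s,\pi\times\tau,\psi)\,\Psi(W,f)=\xi\,\tau(-1)^n\,\gamma(2s-1,\tau^2,\psi)\,\Psi(W,Mf).
\end{equation}

\subsection{The computation}

\begin{lem}\label{lem:flat}
The function $a\mapsto W_\chi^\flat(t(a))$ is a positive multiple of the characteristic function of $1+\mfp$.
\end{lem}

\begin{proof}
Suppose that $xt(a)=uk$ with $x\in X_1$, $u\in U$ and $k\in K$.
Then
\[
k^{-1}v_1=a^{-1}v_1-\sum_{1<j<m}x_jv_j .
\]
We have $I^+v_1\subset v_1+\mfp L$, and every vector in $g_\chi(v_1+\mfp L)$ has a nonzero $v_{-1}$-coordinate.
Hence $k\in ZI^+$, all $x_j$ lie in $\mfp$, and $a$ is a unit.
So $u$ is integral, and $t(a)$ is congruent modulo $\mfp$ to a scalar multiple of a unipotent matrix.
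As $1$ is an eigenvalue of $t(a)$, we get $a\in1+\mfp$.
Conversely, for such $x$ and $a$ we have $xt(a)\in I^+$ and $\chi(xt(a))=1$.
\end{proof}

\begin{prop}\label{prop:one}
With $\mcE$, $d$, $\varpi'$ and $\zeta'$ as in Theorem \ref{thm:main},
\[
\gamma(s,\pi\times\tau,\psi)=\zeta'\,\tau((-1)^{d-1}\varpi')\,q^{1/2-s}\prod_{\eta\in\mcE}\gamma(s,\eta\tau,\psi).
\]
\end{prop}

\begin{proof}
Let $N$ be odd.
Then $w=t(\varpi)g_\chi$, so $W_\chi^\flat(t(a)w)=\zeta W_\chi^\flat(t(a\varpi))$.
By Lemma \ref{lem:flat}, equation \eqref{eq:FEodd} gives $\gamma(s,\pi\times\tau,\psi)=\zeta\tau((-1)^n\varpi)q^{1/2-s}$, as claimed.

Let $N$ be even.
Now $w=t(-\varpi)g_\chi$.
The pro-$p$ Iwahori subgroup $I_1^+$ of $H_1$ is generated by $u(\mcO)$, $t(1+\mfp)$ and $\bar u(\mfp)$.
It lies in $I^+$ and is normalized by $g_\chi$.
The character $\chi$ is trivial on it, because $H_1$ fixes $y_2,\dots,y_m$.
Put $K_1=I_1^+\langle g_\chi\rangle$.
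Then $H_1=B_1K_1$ and $B_1\cap K_1\subset I_1^+$.
So there is a unique $f$ as above with $f(1)=1$ that transforms on the right under $K_1$ by $\chi=\chi^{-1}$.
The function $Mf$ transforms in the same way.
By Lemma \ref{lem:flat}, $\Psi(W_\chi,f)=c$ and $\Psi(W_\chi,Mf)=c\,Mf(1)$ with the same $c>0$.
Hence
\begin{equation}\label{eq:even1}
\gamma(s,\pi\times\tau,\psi)=\xi\,\tau(-1)^n\,\gamma(2s-1,\tau^2,\psi)\,Mf(1).
\end{equation}
Put $z=\zeta\tau(-\varpi)q^{1/2-s}$.
Using $w=t(-\varpi)g_\chi$ for $x\in\mcO$ and \eqref{eq:Bruhat} for $x\notin\mcO$, we find
\[
Mf(1)=z+\int_{|x|>1}\tau(x)^{-2}|x|^{-2s}\,dx .
\]
We claim that
\begin{equation}\label{eq:even2}
\gamma(2s-1,\tau^2,\psi)\,Mf(1)=z\prod_{\eta\in\mcE}\gamma(s,\eta\tau,\psi)\cdot
\begin{cases}1&\text{if $p=2$,}\\ \tau(4)^{-1}\mfg(\omega_0)^{-1}&\text{if $p\ne2$.}\end{cases}
\end{equation}
Together with \eqref{eq:even1} this proves the proposition, since $\xi=\tau(-1)=1$ when $p=2$.

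To prove \eqref{eq:even2}, recall Tate's factor of a tame character $\mu$ \cite[Section 23]{BH06}.
If $\mu$ is ramified, then $\gamma(s,\mu,\psi)=\mfg(\mu^{-1})$.
If $\mu$ is unramified, then
\[
\gamma(s,\mu,\psi)=R(\mu(\varpi)q^{1/2-s}),\qquad R(x)=\frac{\sqrt q-x}{\sqrt q\,x-1}.
\]

Suppose that $\tau^2$ is ramified.
Then $Mf(1)=z$, and the left side of \eqref{eq:even2} is $z\,\mfg(\tau^{-2})$.
For $p=2$ we have $\mfg(\tau^{-2})=\mfg(\tau^{-1})$, because $\psi(x^2)=\psi(x)$ on $\F_q$.
For odd $p$ the Hasse--Davenport product relation reads $\mfg(\tau^{-1})\mfg(\omega_0\tau^{-1})=\tau(4)\mfg(\omega_0)\mfg(\tau^{-2})$.
In both cases \eqref{eq:even2} follows.

Suppose that $\tau^2$ is unramified.
Summing a geometric series gives
\[
Mf(1)=z+\frac{q-1}{\sqrt q}\cdot\frac{z^2}{1-z^2}=\frac{z(1+\sqrt q\,z)(\sqrt q-z)}{\sqrt q\,(1-z^2)} .
\]
So the left side of \eqref{eq:even2} is $R(\sqrt q\,z^2)Mf(1)=zR(z)$.
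Exactly one $\eta\in\mcE$ makes $\eta\tau$ unramified, and for it $\gamma(s,\eta\tau,\psi)=R(z)$, because $\eta(-\varpi)=\zeta$.
If $p$ is odd, the other element of $\mcE$ contributes $\mfg(\omega_0)$, and $\tau(4)=1$.
This proves \eqref{eq:even2}.
\end{proof}

\section{Twists by depth-zero representations of large rank}\label{sec:large}

\subsection{The functional equation}
Let $r>m$ be even.
Let $\bfV$ have the ordered basis $e_1,\dots,e_r,[e_0],e_{-r},\dots,e_{-1}$ and the quadratic form $\sum_{i=1}^rx_ix_{-i}\,[-\,x_0^2]$, the bracketed terms now being present for \emph{even} $N$.
The group $H=\SO(\bfV)$ depends only on $r$ and the parity of $N$.

Embed $V$ isometrically in $\bfV$, and define a vector $e$ orthogonal to $V$, by
\[
\begin{aligned}
v_0&=e_m+e_{-m},& e&=e_{-m}-e_m&&\text{if $N$ is odd,}\\
v_n&=e_n+e_0+e_{-n},\qquad& e&=e_{-n}+\tfrac12e_0\qquad&&\text{if $N$ is even,}
\end{aligned}
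\]
and by $v_i=e_i$ for all other indices $i$.
Then $V\oplus Fe$ is the span of the $e_i$ with $|i|\le m$.
We have $(e_m,e)=1$ and $y_m-e_m\in Fe$.
Extend the isometries of $V$ to $\bfV$ by the identity on $V^\perp$, so that $G\subset H$.

Let $P\subset H$ be the stabilizer of $Y=\langle e_1,\dots,e_r\rangle$, with unipotent radical $N_P$ and opposite unipotent radical $\bar N_P$.
Put $D=\langle e_{-j}:j>m\rangle$ and
\[
X=\{x\in\bar N_P: xe_i-e_i\in D\text{ for }|i|\le m\},\qquad \psi_X(x)=\psi((xe_{m+1},e)).
\]
Thus $\psi_X(x)$ is $\psi(-x_{-m,m+1})$ for odd $N$ and $\psi(-x_{0,m+1})$ for even $N$.

Let $\tau$ be an irreducible generic representation of $\GL_r(F)$, and let $\lambda$ be a nonzero Whittaker functional on it for the character $\psi(\sum u_{i,i+1})^{-1}$.
For $f$ in the normalized induced representation $I(\tau,s)=\Ind_P^H(\tau\lvert\det\rvert^{s-1/2})$, put
\begin{equation}\label{eq:Psi}
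\Lambda(f)=\int_X\lambda(f(x))\psi_X(x)\,dx,\qquad
\Psi(W,f)=\int_{U\backslash G}W(g)\Lambda(g\cdot f)\,dg .
\end{equation}
This is the Rankin--Selberg integral for $\pi\times\tau$ of Soudry \cite{Sou93,Sou00} for odd $N$ and of Kaplan \cite{Kap13} for even $N$ (see Appendix \ref{app:norm}).
It converges for $\operatorname{Re}s\gg0$ and continues meromorphically.
Let $M\colon I(\tau,s)\to I(\tau^\vee,1-s)$ be the standard intertwining operator, and define $\Lambda$ and $\Psi$ on its target with a Whittaker functional of $\tau^\vee$.
We need the functional equation \cite{Kap15} only up to a monomial:
\begin{equation}\label{eq:FElarge}
\gamma(s,\pi\times\tau,\psi)\,\Psi(W,f)\doteq C(s,\tau)\,\Psi(W,Mf).
\end{equation}
Here $C(s,\tau)$ is Shahidi's local coefficient of $I(\tau,s)$, which does not involve $G$ or $\pi$.

\subsection{The computation}
Let $J$ be the pro-$p$ Iwahori subgroup of $H$.
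Define a character of $J$ by
\[
\theta(k)=\psi(k_{1,2}+\dots+k_{r-1,r}+\varpi^{-1}k_{-2,1}).
\]
It is nontrivial on all the simple affine root groups except one.

The inclusion $G\subset H$ is defined over $\mcO$ and takes $U$ to upper unitriangular matrices, so $I^+\subset J$.
An element $k\in G$ fixes $e_i$ for $i>m$ and satisfies $ke_i-e_i=ky_i-y_i$ for $1\le i\le m$.
Comparing with \eqref{eq:chi}, we obtain
\begin{equation}\label{eq:restrict}
\theta|_{I^+}=\chi|_{I^+} .
\end{equation}

For even $N$, let $\sigma_0$ be the reflection in $e_0$ and put $\sigma_H=\sigma\sigma_0\in H$.
This involution normalizes $J$.
It preserves $\theta$, since it exchanges $k_{1,2}$ and $\varpi^{-1}k_{-2,1}$ modulo $\mfp$ and fixes the other terms.

Let $\mcF(\tau,s)$ be the space of $f\in I(\tau,s)$ with $k\cdot f=\theta(k)^{-1}f$ for all $k\in J$.

\begin{lem}\label{lem:support}
Every $f\in\mcF(\tau,s)$ is supported in $PJ$ if $N$ is odd, and in $PJ\cup PJ\sigma_H$ if $N$ is even.
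\end{lem}

\begin{proof}
The group $H$ is the union of the cosets $PwJ$, where $w$ runs over representatives of the Weyl group.
Write $w^{-1}Y=\langle e_{\epsilon_ii}:1\le i\le r\rangle$ with $\epsilon\in\{\pm1\}^r$.
The roots of $w^{-1}N_Pw$ are those that are positive on $\epsilon$.
If $f(w)\ne0$, then $\theta$ is trivial on $J\cap w^{-1}N_Pw$.
By the definition of $\theta$, this forces $\epsilon_i-\epsilon_{i+1}\le0$ for all $i<r$ and $-\epsilon_1-\epsilon_2\le0$.
Hence $\epsilon_2=\dots=\epsilon_r=1$, so $w^{-1}Y$ is $Y$ or $\sigma Y$.
If $N$ is odd, then $\dim\bfV$ is even and $\sigma Y$ is not in the $H$-orbit of $Y$.
\end{proof}

\begin{lem}\label{lem:eval}
There is a constant $c>0$ such that $\Psi(W_\chi,f)=c\,\ell(f)$ for all $f\in\mcF(\tau,s)$, where
\[
\ell(f)=\begin{cases}\lambda(f(1))&\text{if $N$ is odd,}\\
\lambda(f(1))+\zeta\,\lambda(f(\sigma_H))&\text{if $N$ is even.}\end{cases}
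\]
\end{lem}

\begin{proof}
By \eqref{eq:restrict} and the definition of $W_\chi$, the integral is a positive multiple of
\begin{equation}\label{eq:sum}
\sum_{k\in K/I^+}\chi(k)\Lambda(k\cdot f).
\end{equation}
Call a vector of $\bfV$ \emph{dominant} if all its coordinates of largest absolute value have positive index.
If $h\in PJ$, then every nonzero vector of $h^{-1}Y$ is dominant.
If $h\in PJ\sigma_H$, the same holds for $\sigma h^{-1}Y$.
For $x\in X$ and $g\in G$, the space $(xg)^{-1}Y$ meets $g^{-1}e_i+D$ for $1\le i\le m$.
Note also that $\sigma$ fixes $D$ pointwise.
We now go through the terms of \eqref{eq:sum}, using Lemma \ref{lem:support}.

\emph{The term $k=1$.}
No vector of $\sigma e_1+D=-\varpi e_{-1}+D$ is dominant, so $X$ does not meet $PJ\sigma_H$ when $N$ is even.
By the Iwahori decomposition, $X\cap PJ=X\cap J$.
Both $\theta$ and $\psi_X$ are trivial on this group.
Hence
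\begin{equation}\label{eq:Lambda}
\Lambda(f)=\vol(X\cap J)\,\lambda(f(1)).
\end{equation}

\emph{The term $k=g_\chi$, for odd $N$.}
No vector of $g_\chi e_1+D=\varpi e_{-1}+D$ is dominant, so $\Lambda(g_\chi\cdot f)=0$.

\emph{The term $k=g_\chi$, for even $N$.}
Here $\sigma'$ is the reflection in $v=e_n+e_0$.
The element $\sigma_0\sigma'$ sends $e_0$ to $e_0-2e_n$ and $e_{-n}$ to $e_{-n}-e_0+e_n$, and it fixes the other basis vectors.
So it lies in the kernel of $\theta$.
As $g_\chi=\sigma_H\cdot\sigma_0\sigma'$, we get $g_\chi\cdot f=\sigma_H\cdot f\in\mcF(\tau,s)$.
By \eqref{eq:Lambda}, $\Lambda(g_\chi\cdot f)=\vol(X\cap J)\,\lambda(f(\sigma_H))$.

\emph{The terms $k=-1_V$ and $k=-1_V\cdot g_\chi$.}
These occur only when $N$ is even and $p$ is odd.
The element $-1_V$ sends $e_n$ to $e_n-2y_n=-e_n-2e_0-4e_{-n}$.
This vector is fixed by $\sigma$, and none of its translates by $D$ is dominant, since $|2|=1$.
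So $f'\mapsto\Lambda((-1_V)\cdot f')$ vanishes on $\mcF(\tau,s)$, and both terms are zero.
\end{proof}

\begin{prop}\label{prop:indep}
Let $N_0\in\{3,4\}$ have the parity of $N$, and put $\pi_0=\pi_{N_0}(\varpi,\zeta,\xi)$.
Then, for every unitary supercuspidal representation $\tau_0$ of depth zero of a group $\GL_l(F)$,
\[
\gamma(s,\pi\times\tau_0,\psi)\doteq\gamma(s,\pi_0\times\tau_0,\psi).
\]
\end{prop}

\begin{proof}
Choose $j$ such that $r=jl$ is even and greater than $m$.
Let $\tau=\tau_0\times\dots\times\tau_0$, with $j$ factors.
It is an irreducible generic representation of $\GL_r(F)$.

We first find a vector $b$ of $\tau$ with $\lambda(b)\ne0$ on which the pro-$p$ Iwahori subgroup $I_r^+$ of $\GL_r(F)$ acts by $\psi(\sum k_{i,i+1})^{-1}$.
For $\tau_0$ itself such a vector $b_0$ is well known (cf.\ \cite{PS08}).
Indeed, $\tau_0$ is compactly induced from a representation of $F^\times\GL_l(\mcO)$ that comes from a cuspidal representation of $\GL_l(\F_q)$.
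Extend the Bessel function of the latter by equivariance under $F^\times$ and the upper unitriangular group, and then by zero.
The result is a Whittaker function of $\tau_0$ with the required equivariance and with value $1$ at the identity.
Now realize $\tau$ by induction from the lower block triangular subgroup $\bar B$.
Let $b$ be the equivariant function supported on $\bar BI_r^+$ with $b(1)=b_0\otimes\dots\otimes b_0$.
Then $\lambda(b)$ is Jacquet's integral over the upper block unitriangular group.
Its integrand is a nonzero constant on the integral matrices and vanishes elsewhere, so $\lambda(b)\ne0$.

The character $\theta$ is trivial on $J\cap N_P$.
So there is a section $f_s\in\mcF(\tau,s)$ supported on $PJ$ with $f_s(1)=b$, and $\ell(f_s)=\lambda(b)\ne0$.
Since $M$ commutes with $H$, we have $Mf_s\in\mcF(\tau^\vee,1-s)$.
Applying Lemma \ref{lem:eval} to both sides of \eqref{eq:FElarge}, we get
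\[
\gamma(s,\pi\times\tau_0,\psi)^j=\gamma(s,\pi\times\tau,\psi)\doteq C(s,\tau)\,\ell(Mf_s).
\]
The right side is defined in terms of $H$, $\tau$, $b$, $\varpi$ and $\zeta$ alone.
It is therefore the same for $\pi_0$ as for $\pi$.
So the two $\gamma$-factors in the statement are rational functions of $q^{-s}$ whose ratio has no zero or pole in $\C^\times$, and the proposition follows.
\end{proof}

\section{$L$-parameters and $L$-packets}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The tame characters.}
By \eqref{eq:compat}, Proposition \ref{prop:one} and Lemma \ref{lem:poles}(1), we can write $\phi=\phi_0\oplus\bigoplus_{\eta\in\mcE}\eta$, where $\phi_0$ has no constituent $\mu\boxtimes S_j$ with $\mu$ a tame character.
Then $\dim\phi_0=d$, the character $\det\phi_0=\prod_{\eta\in\mcE}\eta$ is tame, and
\begin{equation}\label{eq:phi0}
\gamma(s,\phi_0\otimes\tau,\psi)=\zeta'\,\tau((-1)^{d-1}\varpi')\,q^{1/2-s}
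\end{equation}
for all tame characters $\tau$.
Inertia fixes no nonzero vector of $\phi_0$, so $\Swan(\phi_0)=1$ by Lemma \ref{lem:poles}(2).

\emph{The rest of the tame part.}
We claim that $\phi_0^{\mathrm t}=0$.
Suppose first that $N\le4$, so that $d\le3$.
We have $\phi_0^{\mathrm w}\ne0$.
If $\phi_0^{\mathrm t}$ were nonzero, it would have dimension at least $2$, and $\phi_0^{\mathrm w}$ would be a wildly ramified character.
This is impossible, because $\det\phi_0$ is tame.

Now let $N$ be arbitrary.
The bounded tame irreducible representations of $W_F$ are the parameters of the unitary depth-zero supercuspidal representations of general linear groups.
By Proposition \ref{prop:indep}, \eqref{eq:compat} and Lemma \ref{lem:poles}(1), the parameters of $\pi$ and $\pi_0$ therefore have isomorphic tame parts.
The set $\mcE$ is the same for both, and the claim follows.

\emph{The wild part.}
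Every irreducible constituent of $\phi_0|_{W_F}$ is now wildly ramified, so its Swan exponent is a positive integer.
These exponents add up to $1$.
Hence $\phi_0|_{W_F}$ is irreducible, and $\SL_2(\C)$ acts trivially by Schur's lemma.
As $\phi_0=\phi^{\mathrm w}$, the invariant bilinear form of $\phi$ is nondegenerate on $\phi_0$.
So $\phi_0$ is symplectic or orthogonal as $\phi$ is.

By Section \ref{subsec:GL}, $\phi_0$ is the parameter of some $\Pi_d(\omega'',\varpi'',\zeta'')$.
Compare \eqref{eq:GL} with \eqref{eq:phi0}.
Taking $\tau=\one$ gives $\zeta''=\zeta'$, and letting $\tau$ vary gives $\varpi''\in\varpi'(1+\mfp)$.
Finally, $\omega''$ is the restriction of $\det\phi_0=\prod_{\eta\in\mcE}\eta$ to $\mcO^\times$, which is $\omega'$.
\end{proof}

\begin{cor}
The $L$-packet of $\pi$ is a singleton if $N$ is odd or $p=2$.
Otherwise it consists of $\pi$ and its conjugate by $\operatorname{diag}(I_n,\epsilon I_n)$, where $\epsilon$ is a nonsquare unit.
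\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the centralizer of $\phi$ modulo the center of the dual group has order $1$, $1$ and $2$ in the three cases.
This order is the size of the packet \cite[Theorem 1.5.1]{Art13}, counted up to $\mathrm O(V)$ when $N$ is even.
For even $N$ the representation $\pi$ is stable under $\mathrm O(V)$, since $\sigma'$ normalizes $(K,\chi)$.
In the third case the two representations named have the same parameter.
They are inequivalent, because their affine generic characters are not conjugate under $I\langle g_\chi\rangle$.
\end{proof}

\appendix

\section{Comparison of conventions}

\subsection{Parametrizations}\label{app:param}
In \cite[Section 2]{AHKO}, following \cite{Oi24}, a uniformizer $\varpi_F$ is fixed and the simple supercuspidal representations are listed with a parameter $a\in\F_q^\times$.
For general linear groups, $\pi^{\GL_d}_{\omega,a,\zeta}=\Pi_d(\omega,a^{-1}\varpi_F,\zeta)$.
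For orthogonal groups, let $b_1,\dots,b_N$ be the basis and $\beta$ the bilinear form used there.

If $N=2n+1$, then $\beta(b_i,b_{N+1-i})=(-1)^{i-1}$.
Take
\[
(\ ,\ )=\tfrac{(-1)^n}{2}\beta,\qquad v_i=b_i,\qquad v_0=2b_{n+1},\qquad v_{-i}=2(-1)^{n+i-1}b_{N+1-i}.
\]
Then $\pi^{\SO_{2n+1}}_{a,\zeta}$ becomes $\pi_N((-1)^{n+1}a^{-1}\varpi_F,\zeta,1)$.

If $N=2n$, then $\beta(b_i,b_{N+1-i})=1$.
Let $\epsilon$ be the nonsquare fixed there, with $\epsilon=1$ if $p=2$.
Take
\[
(\ ,\ )=\epsilon^{-\kappa}\beta,\qquad v_i=b_i,\qquad v_{-i}=\epsilon^\kappa b_{N+1-i}.
\]
Then $\pi^{\SO_{2n}}_{\xi,\kappa,a,\zeta}$ becomes $\pi_N(a^{-1}\epsilon^{-\kappa}\varpi_F,\zeta,\xi)$.

The three rows of Theorem \ref{thm:main} thus give
\[
\pi^{\GL_{2n}}_{\one,a,\zeta},\qquad
\pi^{\GL_{2n-1}}_{\one,a,\zeta},\qquad
\pi^{\GL_{2n-2}}_{\omega_0,\,(-1)^n4a\epsilon^\kappa,\,\xi\zeta\mfg(\omega_0)^{-1}},
\]
and the condition defining $\mcE$ reads $\eta(a^{-1}\varpi_F)=\zeta\,\eta(-4\epsilon^\kappa)$.
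These are the formulas of \cite[Section 6.4]{AHKO}.

\subsection{Integrals}\label{app:norm}
Equation \eqref{eq:FEodd} is Soudry's functional equation with the normalization of \cite{Kap15}.

Equation \eqref{eq:FEeven} is written out in \cite[Section 2]{AK21}.
Take the parameter called $\gamma$ there to be $-4$, and take $v_n=b_n/4$ and $v_{-n}=4b_{n+1}$.
The Weyl element $w^{l,1}$ is absorbed in $W$ and in the embedding of $H_1$.
The Whittaker character used there is $\psi_U^{-1}$; translating by a diagonal matrix with entries $\pm1$ turns it into $\psi_U$ and multiplies both sides by the same sign.
The right side of their equation is then
\[
\xi\,\tau(-1)^n\,\tau(4)^{-1}|2|^{1-2s}\,\Psi(W,M^*f),
\]
where $M^*$ is the multiple of $M$ that preserves $\int_F f(wu(x))\psi(-2x)\,dx$.
By \eqref{eq:Bruhat}, $M$ acts on the function $x\mapsto f(wu(x))$ by convolution with $\tau(x)^2|x|^{2s-2}$.
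Tate's functional equation therefore gives $M^*=\tau(4)|2|^{2s-1}\gamma(2s-1,\tau^2,\psi)M$, and \eqref{eq:FEeven} results.
This value of $M^*$ agrees with the correction to \cite{AK21} made in \cite[Section 5.2]{AHKO}.
Rescaling $Q$ and the vectors $v_{-i}$ changes their parameter $\gamma$ by an arbitrary factor and leaves the equation unchanged.
So the condition on its square class in \cite{Kap15} is no restriction.

In \eqref{eq:Psi}, $\Lambda$ is the Bessel (or Gelfand--Graev) coefficient of $f$ along the open orbit.
More precisely, let $N_D$ be the unipotent radical of the stabilizer of the flag in $D$ defined by $e_{-r},\dots,e_{-m-1}$.
Then $N_D=(N_D\cap P)X$.
The character $\psi_X$ is the restriction of the $G$-invariant character $\psi\bigl((ue_{m+1},e)+\sum_{m<i<r}u_{i,i+1}\bigr)$ of $N_D$, and $\Lambda$ is the corresponding integral over $(N_D\cap P)\backslash N_D$.
In \cite{Sou93,Kap13,Kap15} the group $N_D$ is upper triangular, and a representative of the open orbit appears in the argument of $f$.
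We have conjugated $G$ and $N_D$ by this representative.
By Witt's theorem the configuration is unique up to a similitude of $\bfV$, and a change of coordinates alters \eqref{eq:FElarge} only by a monomial.

\end{document}
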